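\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\NN{\mathbb N}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Circle algebras in rank-2 graph algebras]{A short proof that certain rank-two graph algebras are direct limits of circle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pask, Raeburn, R\o rdam and Sims proved that a row-finite $2$-graph has an A$\TT$ $C^*$-algebra if its blue graph is acyclic and its red graph consists of isolated cycles. For rank-2 Bratteli diagrams they also determined the ordered $K$-theory and the gauge-invariant ideals. We prove both theorems, under the original hypotheses, from one explicit formula which exhibits an increasing sequence of circle subalgebras.
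\end{abstract}

\maketitle

\section{Introduction}

A simple $C^*$-algebra of a directed graph is AF or purely infinite \cite{KPR}. The higher-rank graphs of Kumjian and Pask \cite{KP} give more. In \cite{PRRS}, Pask, Raeburn, R\o rdam and Sims found a class of $2$-graphs whose algebras are A$\TT$ \cite[Theorem~3.1]{PRRS}, and computed the invariants for the subclass of rank-2 Bratteli diagrams \cite[Theorem~4.3]{PRRS}. They went on to realise the irrational rotation and Bunce-Deddens algebras as full corners in these algebras. Their proof analyses finite $2$-graphs with one cycle of sources, decomposes the algebra of a general finite one into such pieces, embeds it using the gauge-invariant uniqueness theorem, and then applies the local characterisation of A$\TT$ algebras. The ideals are found by comparison with an auxiliary AF graph algebra.

Here we give a direct proof of these two theorems, working inside $C^*(\Lambda)$ throughout. The red edges add up to a unitary $u$ which permutes the blue paths. Given a finite union $F$ of red cycles, we remove from each vertex projection $s_v$ the range projections of the blue edges entering $v$ from $F$, and call the remainder $q_v$. The partial isometries $s_\alpha u^kq_v$ then display the algebra generated by the paths in $F$ as a circle algebra. These algebras increase with $F$, which proves the first theorem. For the second, a suitable power $u^N$ commutes with the blue edges between two consecutive levels, so the same Cuntz-Krieger relation computes both $K_0$ and $K_1$. We need no uniqueness theorem, no local characterisation, no classification of ideals in graph algebras and no exact sequence in $K$-theory.

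Several ingredients come from earlier work. From \cite{PRRS} we take the permutation of the blue paths, the use of the gauge action to find a spectrum, the idea of computing with a multiple of a $K_1$-class, and the deduction of part~(3) of Theorem~\ref{thm:K} from part~(2). The unitary $u$ reflects the point of view of Farthing, Pask and Sims \cite{FPS}, who realise crossed products by graph automorphisms as higher-rank graph algebras and study their $K$-theory by the Pimsner-Voiculescu sequence; we do not need to identify $C^*(\Lambda)$ with a crossed product. Projections like the $q_v$ are a familiar tool for building finite-dimensional subalgebras \cite{RSz}, \cite[\S3]{RSY2}. The closest relative of our matrix decomposition is the structure theorem of Pask, Sierakowski and Sims for finite $k$-graphs in which no cycle has an entrance \cite[Theorem~2.5]{PSS}, which builds on \cite{ES} and also uses partial isometries with a common initial projection. Cutting down by the $q_v$ is what lets us make such a decomposition directly inside the algebra of an infinite graph, for every $F$.

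Section~\ref{sec:prelim} fixes conventions and lists the standard facts we use. In Section~\ref{sec:AT} we construct the circle subalgebras and prove the A$\TT$ theorem (Theorem~\ref{thm:AT}). In Section~\ref{sec:BD} we read off the $K$-theory and the gauge-invariant ideals for a rank-2 Bratteli diagram (Theorem~\ref{thm:K}). We do not revisit the later sections of \cite{PRRS}, which apply these two theorems to simplicity, real rank and traces.

\section{Preliminaries and notation}\label{sec:prelim}

A \emph{$2$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^2$ such that each path $\lambda$ of degree $m+n$ factorises in exactly one way as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Put $\Lambda^n=d^{-1}(n)$. The objects are identified with the \emph{vertices} $\Lambda^0$, and $\mu\nu$ is defined when $s(\mu)=r(\nu)$. For sets $V,W$ of vertices and a set $X$ of paths, $VXW$ consists of the paths in $X$ with range in $V$ and source in $W$; we omit $V$ or $W$ when it is all of $\Lambda^0$. We call $\Lambda$ \emph{row-finite} if every $v\Lambda^n$ is finite.

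Let $e_1,e_2$ be the generators of $\NN^2$. Paths with degree in $\NN e_1$ are \emph{blue} and those with degree in $\NN e_2$ are \emph{red}; the \emph{edges} are the paths of degree $e_1$ or $e_2$. We write $E$ for the set of blue paths, including the vertices. A \emph{cycle} is a path of nonzero degree whose range equals its source and which does not meet that vertex in between. A red cycle is \emph{isolated} if each of its vertices receives exactly one red edge and emits exactly one red edge. We call $\Lambda$ \emph{locally convex} if, for any two edges of different colours with a common range, the source of each receives an edge of the other's colour.

For $\Lambda$ row-finite and locally convex, $C^*(\Lambda)$ is universal for partial isometries $\{s_\lambda:\lambda\in\Lambda\}$ such that the $s_v$, $v\in\Lambda^0$, are mutually orthogonal projections, $s_\mu s_\nu=s_{\mu\nu}$ when $s(\mu)=r(\nu)$, $s_\mu^*s_\mu=s_{s(\mu)}$, and
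\begin{equation}\label{eq:CK}
s_v=\sum_{e\in v\Lambda^{e_i}}s_es_e^*\qquad\text{whenever }v\Lambda^{e_i}\neq\emptyset
\end{equation}
(see \cite[Proposition~3.11]{RSY1}). Thus distinct blue edges have orthogonal range projections, and for $\alpha,\beta\in E$ we have $s_\alpha^*s_\beta=0$ unless one of $\alpha,\beta$ extends the other. The \emph{gauge action} of $\TT^2$ is given by $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$. Every $s_v$ is nonzero \cite[Theorem~3.15]{RSY1}; we use this only in Section~\ref{sec:BD}.

A \emph{circle algebra} is a finite direct sum of matrix algebras over $C(\TT)$, and an \emph{A$\TT$ algebra} is the direct limit of a sequence of circle algebras. Ideals are closed and two-sided. In Section~\ref{sec:BD} we use three textbook facts; see \cite{RLL} for the first two.

\begin{itemize}
\item[(F1)] Let $x$ be a \emph{partial unitary} in a $C^*$-algebra, meaning that $x^*x=xx^*$ is a projection $p$, and let $[x]_1$ be the $K_1$-class of $x+1-p$. Then $[x^k]_1=k[x]_1$ for $k\geq1$, the class is additive on sums with orthogonal supports, and $[txt^*]_1=[x]_1$ if $t$ lies in the algebra and $t^*t=p$. (For the last assertion, conjugate by the unitary $\left(\begin{smallmatrix}t&1-tt^*\\1-p&t^*\end{smallmatrix}\right)$.)
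\item[(F2)] Rank identifies $K_0(M_n(C(\TT)))$ with $\ZZ$ and its positive cone with $\NN$. The group $K_1(M_n(C(\TT)))$ is infinite cyclic, generated by the class of $\operatorname{diag}(z,0,\dots,0)$. Both $K$-groups, and the positive cone of $K_0$, are continuous under direct limits.
\item[(F3)] Suppose that $C$ is the closure of an increasing union of $C^*$-subalgebras $C_n$. Then $I\mapsto(I\cap C_n)_n$ is a bijection from the ideals of $C$ onto the sequences of ideals $I_n\subset C_n$ with $I_n=C_n\cap I_{n+1}$, and its inverse is $(I_n)\mapsto\overline{\bigcup I_n}$. (This holds because injective homomorphisms between the quotients are isometric; see \cite[\S3]{Bra}.)
\end{itemize}

\section{Circle subalgebras and the A$\TT$ theorem}\label{sec:AT}

Our aim in this section is the following result, which is \cite[Theorem~3.1]{PRRS}.

\begin{theorem}\label{thm:AT}
Let $\Lambda$ be a row-finite $2$-graph which has no blue cycles, and in which every vertex lies on an isolated red cycle. Then $C^*(\Lambda)$ is an A$\TT$ algebra.
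\end{theorem}

Fix such a $\Lambda$, and let $f_v$ be the red edge with source $v$. For $\alpha\in E$, the factorisation property defines a blue path $\varphi(\alpha)$ of the same degree by
\begin{equation}\label{eq:phi}
f_{r(\alpha)}\,\alpha=\varphi(\alpha)\,f_{s(\alpha)}.
\end{equation}
In particular $\varphi(v)=r(f_v)$, so the orbits of $\varphi$ on $\Lambda^0$ are the vertex sets of the red cycles. By \eqref{eq:phi} and uniqueness of factorisations, $\varphi$ respects ranges, sources and composition. It is bijective: given $\beta\in E$, there is exactly one red edge $f$ with range $s(\beta)$, and $\beta f$ has exactly one factorisation $f_{r(\alpha)}\alpha$ with $\alpha\in E$. So $\varphi$ is an automorphism of the blue graph. It follows that $\Lambda$ is locally convex, because every vertex receives a red edge, and $\varphi^{-1}(v)$ receives a blue edge whenever $v$ does.

Represent $C^*(\Lambda)$ faithfully and nondegenerately on a Hilbert space, so that $\sum_vs_v=1$ strongly. By \eqref{eq:CK}, $s_{f_v}$ is a partial isometry from $s_v$ to $s_{\varphi(v)}$, so the strong sum $u:=\sum_vs_{f_v}$ is unitary. For $k\geq0$ we have $u^ks_v=s_\mu$, where $\mu$ is the red path of length $k$ with source $v$. Equation \eqref{eq:phi} gives
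\begin{equation}\label{eq:cov}
us_\alpha=s_{\varphi(\alpha)}u\qquad(\alpha\in E).
\end{equation}

\begin{notation}\label{ntn}
Let $F$ be a finite union of $\varphi$-orbits in $\Lambda^0$, and let $E_F$ be the set of blue paths all of whose vertices lie in $F$. This set is finite, because $\Lambda$ is row-finite and a blue path never repeats a vertex. Put
\[
C_F:=C^*(s_\alpha,\ us_v:\alpha\in E_F,\ v\in F),\qquad
q_v:=s_v-\sum_{e\in v\Lambda^{e_1}F}s_es_e^*\quad(v\in F).
\]
The $q_v$ are projections in $C_F$, and $uq_v=q_{\varphi(v)}u$ by \eqref{eq:cov}. Choose one vertex $v_j$ in each orbit in $F$. Let $m_j$ be the size of that orbit, and let $Y_j$ be the set of paths in $E_F$ with source in it. Each $\alpha\in Y_j$ has $s(\alpha)=\varphi^k(v_j)$ for a unique $k$ with $0\leq k<m_j$, and we define elements of $C_F$ by
\[
t_\alpha:=s_\alpha u^kq_{v_j}=s_\alpha q_{s(\alpha)}u^k,\qquad w_j:=u^{m_j}q_{v_j}.
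\]
Since $u^{m_j}$ commutes with $q_{v_j}$, we have $w_j^*w_j=w_jw_j^*=q_{v_j}$.
\end{notation}

\begin{prop}\label{prp:circle}
The formula
\[
\pi(b):=\sum_j\sum_{\alpha,\beta\in Y_j}t_\alpha\,b_{\alpha\beta}\,t_\beta^*
\]
defines an isomorphism of $\bigoplus_jM_{Y_j}(C^*(w_j))$ onto $C_F$. If $q_{v_j}\neq0$, then $w_j$ is a unitary in $C^*(w_j)$ with spectrum $\TT$. Hence $C_F$ is a circle algebra.
\end{prop}

\begin{proof}
Let $\alpha,\beta\in E_F$ be distinct. Then $s_\alpha^*s_\beta$ is $0$, $s_\eta$ or $s_\eta^*$ for some $\eta\in E_F$ of positive length. Since $q_vs_e=0$ for every $v\in F$ and every edge $e\in E_F$, it follows that $q_{s(\alpha)}s_\alpha^*s_\beta q_{s(\beta)}=0$. Thus
\[
t_\alpha^*t_\beta=\delta_{\alpha,\beta}\,q_{v_j}\qquad(\alpha\in Y_j,\ \beta\in E_F).
\]
So $\pi$ is a homomorphism into $C_F$, and it is injective because $t_\alpha^*\pi(b)t_\beta=b_{\alpha\beta}$.

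For surjectivity, fix $v\in F$ and sum the identity
\[
t_\alpha t_\alpha^*=s_\alpha s_\alpha^*-\sum_{e\in s(\alpha)\Lambda^{e_1}F}s_{\alpha e}s_{\alpha e}^*
\]
over $\alpha\in vE_F$. Each path of positive length in $vE_F$ has the form $\alpha e$ in exactly one way, so the sum telescopes to $s_v=\sum_{\alpha\in vE_F}t_\alpha t_\alpha^*$. Multiplying on the left by $s_\beta$, where $\beta\in E_Fv$, or by $u$, gives
\[
s_\beta=\sum_{\alpha\in vE_F}t_{\beta\alpha}t_\alpha^*,\qquad
us_v=\sum_{\alpha\in vE_F}(ut_\alpha)t_\alpha^*.
\]
For $\alpha\in Y_j$, equation \eqref{eq:cov} shows that $ut_\alpha$ is $t_{\varphi(\alpha)}w_j$ if $\varphi(s(\alpha))=v_j$, and is $t_{\varphi(\alpha)}$ otherwise. Thus every generator of $C_F$ lies in the range of $\pi$.

Finally, $\gamma_{(1,z)}(w_j)=z^{m_j}w_j$ for $z\in\TT$. So if $q_{v_j}\neq0$, the spectrum of $w_j$ in $C^*(w_j)$ is a nonempty rotation-invariant subset of $\TT$, and $C^*(w_j)\cong C(\TT)$. If $q_{v_j}=0$, the $j$th summand is zero.
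\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AT}]
Write $\Lambda^0$ as the union of an increasing sequence of finite $\varphi$-invariant sets $F_n$. The circle algebras $C_{F_n}$ increase with $n$, since their generating sets do. Their union contains $s_\lambda$ for every vertex and every edge $\lambda$, so it is dense in $C^*(\Lambda)$.
\end{proof}

\section{The invariants of rank-2 Bratteli diagrams}\label{sec:BD}

\begin{dfn}[{\cite[Definition~4.1]{PRRS}}]
A \emph{rank-2 Bratteli diagram of infinite depth} is a row-finite $2$-graph $\Lambda$ whose vertices are partitioned into nonempty finite sets $V_0,V_1,\dots$ in such a way that
\begin{itemize}
\item[(1)] each blue edge belongs to $V_n\Lambda V_{n+1}$ for some $n$;
\item[(2)] each vertex receives a blue edge, and each vertex outside $V_0$ emits one; and
\item[(3)] each vertex lies on an isolated red cycle, and each red edge belongs to $V_n\Lambda V_n$ for some $n$.
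\end{itemize}
\end{dfn}

Such a $\Lambda$ has no blue cycles, so Section~\ref{sec:AT} applies. Let $V_{n,1},\dots,V_{n,c_n}$ be the $\varphi$-orbits in $V_n$, and put $m_{n,j}:=|V_{n,j}|$. Define $c_{n+1}\times c_n$ matrices $A_n$ and $B_n$ by
\[
A_n(i,j):=|v\Lambda^{e_1}V_{n+1,i}|,\qquad B_n(i,j):=|V_{n,j}\Lambda^{e_1}v'|,
\]
where $v\in V_{n,j}$ and $v'\in V_{n+1,i}$. The choices of $v$ and $v'$ do not matter because $\varphi$ is an automorphism. Counting $V_{n,j}\Lambda^{e_1}V_{n+1,i}$ by ranges and by sources gives
\begin{equation}\label{eq:count}
A_n(i,j)\,m_{n,j}=m_{n+1,i}\,B_n(i,j).
\end{equation}
In other words, $A_nT_n=T_{n+1}B_n$, where $T_n:=\operatorname{diag}(m_{n,1},\dots,m_{n,c_n})$.

An \emph{order ideal} of an ordered abelian group is a subgroup $G$ which is generated by its positive elements and which contains $x$ whenever $0\leq x\leq y\in G$. The next theorem is \cite[Theorem~4.3]{PRRS}.

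\begin{theorem}\label{thm:K}
For every rank-2 Bratteli diagram $\Lambda$ of infinite depth, the following hold.
\begin{itemize}
\item[(1)] The algebra $C^*(\Lambda)$ is A$\TT$.
\item[(2)] We have $K_0(C^*(\Lambda))\cong\varinjlim(\ZZ^{c_n},A_n)$ as ordered groups, and $K_1(C^*(\Lambda))\cong\varinjlim(\ZZ^{c_n},B_n)$ as groups.
\item[(3)] There is an embedding of $K_1(C^*(\Lambda))$ in $K_0(C^*(\Lambda))$ whose cokernel is a torsion group, that is, has rank zero.
\item[(4)] The assignment $I\mapsto\langle[s_v]_0:s_v\in I\rangle$ is a lattice isomorphism from the gauge-invariant ideals of $C^*(\Lambda)$ onto the order ideals of $K_0(C^*(\Lambda))$.
\end{itemize}
\end{theorem}

Part~(1) is a case of Theorem~\ref{thm:AT}. For the rest, let $C_n$ be the algebra $C_F$ for $F=V_0\cup\dots\cup V_n$, so that $C^*(\Lambda)=\overline{\bigcup C_n}$, and let $v_{n,j}$ be the chosen vertex in $V_{n,j}$. For this $F$ we have $q_v=0$ when $v\in F\setminus V_n$, by \eqref{eq:CK}, and $q_v=s_v\neq0$ when $v\in V_n$. So Proposition~\ref{prp:circle} gives
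\[
C_n=C_{n,1}\oplus\dots\oplus C_{n,c_n},
\]
where $C_{n,j}$ is a matrix algebra over $C(\TT)$ in which $s_{v_{n,j}}$ is a diagonal matrix unit and $w_{n,j}:=u^{m_{n,j}}s_{v_{n,j}}$ is $z$ times that matrix unit. By (F2), the classes
\[
a_{n,j}:=[s_{v_{n,j}}]_0\qquad\text{and}\qquad b_{n,j}:=[w_{n,j}]_1
\]
are bases for $K_0(C_n)$ and $K_1(C_n)$, and the $a_{n,j}$ generate the positive cone.

\begin{proof}[Proof of Theorem~\ref{thm:K}(2)]
Let $v\in V_{n,j}$, and let $N$ be a positive multiple of $m_{n,j}$. Conjugation by the partial isometry $t_v=u^ks_{v_{n,j}}\in C_n$ takes $s_{v_{n,j}}$ to $s_v$, and takes the power $u^Ns_{v_{n,j}}$ of $w_{n,j}$ to $u^Ns_v$. Hence by (F1), in $K_*(C_n)$ we have
\begin{equation}\label{eq:classes}
[s_v]_0=a_{n,j}\qquad\text{and}\qquad[u^Ns_v]_1=\frac{N}{m_{n,j}}\,b_{n,j}.
\end{equation}

Now choose $N\geq1$ so that $\varphi^N$ fixes each element of the finite set $V_n\cup V_{n+1}\cup V_n\Lambda^{e_1}$. Then $N$ is a multiple of every $m_{n,j}$ and $m_{n+1,i}$, and $u^N$ commutes with $s_e$ for $e\in V_n\Lambda^{e_1}$. For $v\in V_{n,j}$, relation \eqref{eq:CK} therefore gives two orthogonal sums in $C_{n+1}$:
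\[
s_v=\sum_{e\in v\Lambda^{e_1}}s_e\,s_{s(e)}\,s_e^*,\qquad
u^Ns_v=\sum_{e\in v\Lambda^{e_1}}s_e\,(u^Ns_{s(e)})\,s_e^*.
\]
Exactly $A_n(i,j)$ of these edges have source in $V_{n+1,i}$. So by (F1) and \eqref{eq:classes}, the inclusion $\iota:C_n\to C_{n+1}$ satisfies
\[
\iota_*(a_{n,j})=\sum_iA_n(i,j)\,a_{n+1,i},\qquad
\frac{N}{m_{n,j}}\,\iota_*(b_{n,j})=\sum_iA_n(i,j)\frac{N}{m_{n+1,i}}\,b_{n+1,i}.
\]
By \eqref{eq:count} the last coefficient equals $(N/m_{n,j})B_n(i,j)$. Since $K_1(C_{n+1})$ is torsion-free, we may cancel $N/m_{n,j}$. Thus $\iota_*$ has matrix $A_n$ on $K_0$ and matrix $B_n$ on $K_1$, and the result follows from continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}(3)]
Since $A_nT_n=T_{n+1}B_n$, the maps $T_n$ induce a homomorphism from $\varinjlim(\ZZ^{c_n},B_n)$ to $\varinjlim(\ZZ^{c_n},A_n)$. Each $T_n$ is injective with finite cokernel. Direct limits are exact, so the induced map is injective and its cokernel is a direct limit of finite groups.
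\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}(4)]
We show that both lattices are isomorphic to the set of sequences of subsets $S_n\subset\{1,\dots,c_n\}$ such that
\begin{equation}\label{eq:coherent}
S_n=\{j:A_n(i,j)=0\text{ for all }i\notin S_{n+1}\}\qquad\text{for every }n,
\end{equation}
ordered by termwise inclusion.

The gauge action multiplies each $t_\alpha$ and each $w_{n,j}$ by scalars, so it preserves each $C_{n,j}$. An ideal of $C_{n,j}$ is determined by its intersection with the corner $C^*(w_{n,j})\cong C(\TT)$, on which the gauge action induces all rotations. Hence the gauge-invariant ideals of $C_n$ are exactly the sums $I_n=\bigoplus_{j\in S_n}C_{n,j}$, and $j\in S_n$ if and only if $s_{v_{n,j}}\in I_n$. By (F3), the gauge-invariant ideals of $C^*(\Lambda)$ correspond to the sequences of such sums with $I_n=C_n\cap I_{n+1}$. Both sides of this equation are gauge-invariant ideals of $C_n$, so it holds precisely when they contain the same projections $s_{v_{n,j}}$. As $s_{v_{n,j}}$ has rank $A_n(i,j)$ in $C_{n+1,i}$, this is condition \eqref{eq:coherent}.

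A \emph{face} of an abelian monoid is a submonoid $P$ such that $x+y\in P$ implies $x,y\in P$. The order ideals of $K_0(C^*(\Lambda))$ correspond to the faces of its positive cone through $P\mapsto P-P$. That cone is the direct limit of the monoids $(\NN^{c_n},A_n)$, so taking preimages identifies its faces with the sequences of faces $P_n\subset\NN^{c_n}$ such that $P_n=\{x\in\NN^{c_n}:A_nx\in P_{n+1}\}$. A face $P_n$ consists of the vectors supported in some subset $S_n$, and the condition on the $P_n$ is again \eqref{eq:coherent}.

Both correspondences preserve inclusion in both directions. Their composite takes $I$ to the subgroup generated by the classes $[s_{v_{n,j}}]_0$ with $s_{v_{n,j}}\in I$. The projections $s_v$ for $v\in V_{n,j}$ are all equivalent to $s_{v_{n,j}}$, so this subgroup is $\langle[s_v]_0:s_v\in I\rangle$.
\end{proof}

\end{document}
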